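# Conjugates of all stochastic integral mappings, and the limits of their iterated ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato proved that the inversion of infinitely divisible laws intertwines certain stochastic integral mappings with "conjugate" mappings, and left the general case open. We prove that every stochastic integral mapping has exactly one conjugate, and that Sato's theorem holds for every integrand. We then use conjugation and exchangeability to determine the limit of the iterated ranges under a growth condition alone, apart from the location parameter at the critical index one. This gives a complete classification for everywhere defined mappings. Without the growth condition, the limit can be dense in the class of all infinitely divisible laws.

## 1. Introduction

### 1.1 Notation

Put $E=\mathbb R^d\setminus\{0\}$ and $\mathbb R^\times=\mathbb R\setminus\{0\}$. For vectors and scalars put $w(x)=1\wedge|x|^2$ and $w_1(x)=1\wedge|x|$. We write $\nu(\varphi)=\int\varphi\,d\nu$, and $T_u\nu$ for the image of $\nu$ under $x\mapsto ux$. A Lévy measure is a measure on $E$ with $\nu(w)<\infty$.

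Let $ID$ be the class of infinitely divisible laws on $\mathbb R^d$. The triplet $(A_\mu,\nu_\mu,\gamma_\mu)$ of $\mu\in ID$ is defined by
$$\log\hat\mu(z)=-\tfrac12\langle z,A_\mu z\rangle+\int\Big(e^{i\langle z,x\rangle}-1-\frac{i\langle z,x\rangle}{1+|x|^2}\Big)\nu_\mu(dx)+i\langle\gamma_\mu,z\rangle .$$
The location parameter of $T_u\mu$ is
$$c_\mu(u)=u\gamma_\mu+\int\theta(u,x)\,\nu_\mu(dx),\qquad \theta(u,x)=\frac{ux}{1+|ux|^2}-\frac{ux}{1+|x|^2}.$$

For $\mathfrak C\subset ID$ let $\mathfrak C_0=\{\mu\in\mathfrak C:A_\mu=0\}$. The *inversion* $\mu'$ of $\mu\in ID_0$ has triplet $(0,\nu_\mu',-\gamma_\mu)$, where
$$\nu'(\varphi)=\int\varphi(\iota x)|x|^2\nu(dx),\qquad \iota x=x/|x|^2 .$$
Inversion is an involution, and $\mu$ has mean $0$ if and only if $\mu'$ has drift $0$ [1, §2].

An *integrand* is a locally square-integrable Borel function $f:(a,b)\to\mathbb R$, not a.e. zero, where $-\infty\le a<b\le\infty$. Let $X^{(\rho)}$ be a Lévy process whose unit increments have law $\rho$. Then $\Phi_f\rho$ is the law of the limit in probability of $\int_p^qf\,dX^{(\rho)}$ as $p\downarrow a$ and $q\uparrow b$. This setting, from [2], includes all the stochastic integral mappings of [1].

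The domain and range of $\Phi_f$ are denoted by $\mathfrak D$ and $\mathfrak R$. Their essential versions $\mathfrak D^e,\mathfrak R^e$ allow a nonrandom centering before the limit. Their absolute versions $\mathfrak D^0,\mathfrak R^0$ require $\int|\log\hat\rho(f(s)z)|\,ds<\infty$ for all $z$. Finally, $\mathfrak R_\infty(\Phi_f)=\bigcap_n\mathfrak R(\Phi_f^n)$.

Call $\Phi_{\tilde f}$ a *conjugate* of $\Phi_f$ if, for all $\rho,\mu\in ID_0$,
$$\rho\in\mathfrak D(\Phi_f),\ \Phi_f\rho=\mu\iff\rho'\in\mathfrak D(\Phi_{\tilde f}),\ \Phi_{\tilde f}\rho'=\mu'. \tag{1}$$

### 1.2 Previous results

**Conjugates.** Sato's main theorem [1, Theorem 3.6] constructs a conjugate, and shows that inversion matches the six domains and ranges, under Condition (C). This condition says that $f$ is the inverse of the tail integral of a positive density $h$ on a subinterval of $(0,\infty)$, with $\int h<\infty$ or $\int u^2h<\infty$. In particular, $f$ is positive, continuous and strictly decreasing.

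Theorem 5.4 of [1] allows positive densities on $\mathbb R^\times$ when both integrals are finite. Sato and Ueda [3] continue the study under Condition (C). Section 5 of [1] states: "We do not know how to define conjugates of general stochastic integral mappings." I know of no later solution.

**Iterated ranges.** The problem of which classes occur as $\mathfrak R_\infty(\Phi_f)$ for general $f$ is raised in [1, 4]. Let $L_\infty$ be the smallest class that contains the stable laws and is closed under convolution and weak convergence.

- Maejima and Sato [5] obtained $\mathfrak R_\infty=L_\infty$ for decreasing $h$ with $\int(1+u^2)h<\infty$.
- The families $\bar\Phi_{p,\alpha}$, $\Lambda_{q,\alpha}$, $\Psi_{\alpha,\beta}$ and their conjugates were treated, for various parameter ranges, in [1, 3, 4, 6].
- Maejima and Ueda treated $f(s)=\kappa^{-\lfloor s\rfloor}$, $\kappa>1$; see [4, §2].
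- The recent preprint of Zhao [7] settles Sato's two-scale example, six further kernel families from [4], and the critical domains and ranges of $\Lambda_{q,1}$. Here I rely on that paper's own table of results.

### 1.3 New results

**Theorem 1.** *Let $f$ be any integrand. Fix $s_0\in(a,b)$ and put*
$$\sigma(s)=\int_{s_0}^sf(v)^2dv,\qquad \sigma^{-1}(t)=\inf\{s:\sigma(s)>t\},\qquad f^*(t)=\frac1{f(\sigma^{-1}(t))}.$$
*Then $f^*$ is defined a.e. on $(\sigma(a+),\sigma(b-))$ and is an integrand. Moreover:*

1. *$\Phi_{f^*}$ is the unique conjugate of $\Phi_f$. Consequently $\Phi_{f^{**}}=\Phi_f$, and $\Phi_{f^*}$ is Sato's conjugate whenever the latter is defined.*
2. *$\mathfrak C(\Phi_{f^*})_0=(\mathfrak C(\Phi_f)_0)'$ for each $\mathfrak C\in\{\mathfrak D,\mathfrak D^e,\mathfrak D^0,\mathfrak R,\mathfrak R^e,\mathfrak R^0,\mathfrak R_\infty\}$.*

Proposition 6 determines how far this extends to matrix integrands.

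To describe $\mathfrak R_\infty$, let $\tau(B)=\mathrm{Leb}\{s:f(s)\in B\}$ for Borel $B\subset\mathbb R^\times$, and put
$$\Upsilon\nu=\int T_u\nu\,\tau(du),\qquad W(r)=\int w(ru)\,\tau(du),\qquad M(\beta)=\int|u|^\beta\tau(du).$$
The two relevant invariants of $f$ are:

- the interval $J=\{\beta\in(0,2):M(\beta)<\infty\}$;
- the closed subgroup $G$ of $\mathbb R^\times$ generated by the *ratios* $u/v$, where $u,v\in\operatorname{supp}\tau$.

Let $\mathcal M(G,J)$ be the set of Lévy measures of the form
$$\nu=\int_J\nu_\beta\,\Gamma(d\beta),\qquad T_g\nu_\beta=|g|^\beta\nu_\beta\quad(g\in G), \tag{2}$$
where $\Gamma$ is a finite measure and $(\nu_\beta)$ is a measurable family of Lévy measures. The $\nu_\beta$ are stable Lévy measures when $G=(0,\infty)$, and semistable ones when $G=\kappa^{\mathbb Z}$.

Let $\mathfrak L_f$ consist of all $\mu\in ID$ with $\nu_\mu\in\mathcal M(G,J)$, and with $A_\mu=0$ if $\int f^2=\infty$. When $G=(0,\infty)$ and $\int f^2<\infty$, this is the class $L_\infty^J$ of [1]; in particular $L_\infty^{(0,2)}=L_\infty$.

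A positive function $\ell$ is *doubling* if $C^{-1}\le \ell(y)/\ell(t)\le C$ whenever $1\le t\le y\le 2t$. Call $f$ **tame, with indices $0\le\alpha<\omega\le2$,** if $W$ is finite and both
$$y\mapsto e^{-\alpha y}W(e^y)\qquad\text{and}\qquad y\mapsto e^{\omega y}W(e^{-y})$$
are doubling.

For example, it suffices that $W(r)\asymp r^\alpha(\log r)^k$ at infinity and $W(r)\asymp r^\omega|\log r|^l$ at zero, for some real $k,l$. No monotonicity, continuity, sign condition or injectivity is required. The integrands of [5], the three families above with all their parameters, and $\kappa^{-\lfloor s\rfloor}$ are tame.

A *backward orbit* of $\nu$ is a sequence of Lévy measures with $\nu_0=\nu$ and $\nu_n=\Upsilon\nu_{n+1}$ for all $n\ge0$.

**Theorem 2.**

1. *For every integrand, a Lévy measure has a backward orbit if and only if it belongs to $\mathcal M(G,J)$.*
2. *If $f$ is tame, a Lévy measure lies in the range of every $\Upsilon^n$ if and only if it belongs to $\mathcal M(G,J)$.*

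**Theorem 3.** *Let $f$ be tame. Then $\mathfrak R_\infty(\Phi_f)\subset\mathfrak L_f$, and these two classes contain the same symmetric laws. Suppose further that $\alpha\ne1$ and $\omega\ne1$.*

1. *If $I=\lim_{p\downarrow a,\,q\uparrow b}\int_p^qf(s)\,ds$ exists in $\mathbb R$ and is nonzero, then $\mathfrak R_\infty(\Phi_f)=\mathfrak L_f$.*
2. *Otherwise, $\mathfrak R_\infty(\Phi_f)$ consists of those $\mu\in\mathfrak L_f$ that satisfy the following condition:*
   - *if $\alpha>1$, then $\mu$ has mean $0$;*
   - *if $\omega<1$, then $\mu$ has drift $0$;*
   - *if $\alpha<1<\omega$, then for some representation (2) of $\nu_\mu$,*
$$\gamma_\mu=\int_J\frac{\Gamma(d\beta)}{|g|^\beta-g}\int\theta(g,x)\,\nu_\beta(dx). \tag{3}$$

*In the last case $I=0$, so $G$ contains negative numbers, and $g$ is any fixed one of them. For $g=-1$, condition (3) says that $\mu$ is symmetric.*

For example, take $f(s)=s^{-3/4}\sin s$ on $(0,\infty)$. Then $\alpha=4/3$, $\omega=2$, $G=\mathbb R^\times$ and $I>0$. So $\mathfrak R_\infty(\Phi_f)$ consists of all translates of symmetric laws in $L_\infty^{(4/3,2)}$.

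When $\alpha=1$ or $\omega=1$, Theorem 3 does not determine the constraint on the location parameter. For particular families at that index, see [3, 4, 7].

**Corollary 4.** *If $\mathfrak D(\Phi_f)=ID$, then Theorem 3 applies with $\alpha=0$, $\omega=2$ and $J=(0,2)$. Thus $\mathfrak R_\infty(\Phi_f)$ is explicitly determined by $G$ and by whether $\int f=0$. It equals $L_\infty$ if and only if $G=(0,\infty)$.*

Tameness cannot be dropped, even under Sato's Condition (C).

**Theorem 5.** *There is an integrand on $(0,\infty)$ satisfying Condition (C), with $0<f(s)\le4e^{-s/2}$, such that $\mathfrak L_f=L_\infty$ but $\mathfrak R_\infty(\Phi_f)$ is weakly dense in $ID$.*

## 2. Conjugates

We use the following known criteria [2, §3], [8, Proposition 3.18].

- **(F1)** $\rho\in\mathfrak D^e$ if and only if $\Upsilon\nu_\rho$ is a Lévy measure and either $A_\rho=0$ or $\int f^2<\infty$. The possible limits are exactly the laws with Gaussian part $A_\rho\int f^2$ (with $0\cdot\infty=0$) and Lévy measure $\Upsilon\nu_\rho$.
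- **(F2)** $\rho\in\mathfrak D$ if and only if $\rho\in\mathfrak D^e$ and $\int_p^qc_\rho(f(s))\,ds$ converges. The limit is then the location parameter of $\Phi_f\rho$.
- **(F3)** $\rho\in\mathfrak D^0$ if and only if $\rho\in\mathfrak D^e$ and $\int_a^b|c_\rho(f(s))|\,ds<\infty$.

We also use the elementary relations
$$|\theta(u,x)|\le\min\{(1+u^2)w(x),\ |ux|,\ w_1(ux)+|u|w_1(x)\}, \tag{4}$$
$$(\Upsilon\lambda)(w)=\int W(|x|)\,\lambda(dx),\qquad W(1)w(r)\le W(r)\le W(1)(1+r^2). \tag{5}$$
By (5), if $\Upsilon\lambda$ is a Lévy measure then so is $\lambda$. If in addition $\lambda\ne0$, then $W$ is finite and continuous.

**Proof of Theorem 1.** Delete the maximal initial and final intervals on which $f=0$ a.e. This changes neither $f^*$ nor the criteria (F1)–(F3). Now $\sigma$ is a continuous nondecreasing map onto the open interval $(\sigma(a+),\sigma(b-))$. Moreover, $s$ tends to an endpoint exactly when $\sigma(s)$ does.

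The map $\sigma^{-1}$ carries Lebesgue measure to $f(s)^2ds$. Hence $f\circ\sigma^{-1}\neq0$ a.e., and
$$\int_{\sigma(p)}^{\sigma(q)}H(f^*(t))\,dt=\int_{(p,q)\cap\{f\ne0\}}H(1/f(s))\,f(s)^2\,ds \tag{6}$$
whenever $H\ge0$ or one side converges absolutely. Taking $H(u)=u^2$ shows that $f^*$ is an integrand.

We mark the objects attached to $f^*$ with a star. By (6), $\tau^*$ is the image of $u^2\tau(du)$ under $u\mapsto1/u$.

For every $u\ne0$, of either sign, direct substitution gives
$$\iota(ux)=u^{-1}\iota x,\qquad u^2|x|^2\,\theta(1/u,\iota x)=-\theta(u,x). \tag{7}$$
Therefore, for $\rho\in ID_0$,
$$(T_u\nu_\rho)'=u^2T_{1/u}\nu_\rho',\qquad u^2c_{\rho'}(1/u)=-c_\rho(u). \tag{8}$$
For $u>0$ this is [1, Proposition 2.4]. Combining (6), (8) and $c_\rho(0)=0$, we obtain
$$\Upsilon^*\nu_\rho'=(\Upsilon\nu_\rho)',\qquad \int_{\sigma(p)}^{\sigma(q)}c_{\rho'}(f^*(t))\,dt=-\int_p^qc_\rho(f(s))\,ds. \tag{9}$$
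The corresponding integrals of $|c_{\rho'}(f^*)|$ and $|c_\rho(f)|$ are equal as well.

Since $\nu'(w)=\nu(w)$ for every measure $\nu$ on $E$, criteria (F1)–(F3) now give (1) with $\tilde f=f^*$, and the three domain identities. By (F1), an image lies in $ID_0$ exactly when its preimage does. This gives the three range identities. Induction gives the range identity for every iterate, and hence for $\mathfrak R_\infty$.

For uniqueness, note that (1) determines the restriction of $\Phi_{\tilde f}$ to $ID_0$. By (F1) and (F2), it suffices to show that this restriction determines $\int\tilde f^2$. Take $\rho$ with triplet $(0,\delta_x+\delta_{-x},0)$, where $|x|=1$. Then $c_\rho\equiv0$.

If $\rho\notin\mathfrak D(\Phi_{\tilde f})$, then $\int w(\tilde f)=\infty$, so $\int\tilde f^2=\infty$. Otherwise $2\int\tilde f^2$ is the second moment of the Lévy measure of $\Phi_{\tilde f}\rho$. This proves uniqueness. Finally, (1) is symmetric in $f$ and $\tilde f$, so $\Phi_{f^{**}}=\Phi_f$. ∎

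Formula (6) also gives
$$W^*(r)=r^2W(1/r),\qquad J^*=2-J,\qquad G^*=G,\qquad \int_{\sigma(p)}^{\sigma(q)}f^*=\int_p^qf. \tag{10}$$
In particular, if $f$ is tame with indices $(\alpha,\omega)$, then $f^*$ is tame with indices $(2-\omega,2-\alpha)$.

For matrix integrands, define $\Phi_F\rho$ as the law of $\int F\,dX^{(\rho)}$, and define conjugates by (1). The zero integrand is its own conjugate.

**Proposition 6.** *Let $F\in L^2((0,1);\mathbb R^{d\times d})$. The mappings $\Phi_{F1_{(0,q)}}$, $0<q\le1$, all have conjugates with matrix integrands if and only if $F(s)$ is a scalar multiple of an orthogonal matrix for a.e. $s$.*

*Proof.* Let $U=rO$ with $r>0$ and $O$ orthogonal. Then (7) and (8) hold with $u$, $u^2$, $1/u$ replaced by $U$, $r^2$, $r^{-1}O$. The same time change therefore gives (9), which proves sufficiency.

Conversely, let $\Phi_{\tilde F}$ be conjugate to $\Phi_{F1_{(0,q)}}$. Take $\nu_\rho=\delta_x$ with $|x|=1$, and compare the total masses of the Lévy measures in (1):
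$$\int_0^q|F(s)x|^2ds=\mathrm{Leb}\{t:\tilde F(t)x\ne0\}.$$
By Fubini's theorem, the right side equals $\mathrm{Leb}\{\tilde F\ne0\}$ for almost every unit vector $x$. So $\int_0^qF^{\mathsf T}F\,ds$ is a scalar matrix for every $q$. Differentiating in $q$ finishes the proof. ∎

## 3. Backward orbits: proof of Theorem 2(1)

**Sufficiency.** Fix $v\in\operatorname{supp}\tau$. If $\nu_\beta$ is as in (2), then
$$\Upsilon\nu_\beta=\int T_vT_{u/v}\nu_\beta\,\tau(du)=|v|^{-\beta}M(\beta)\,T_v\nu_\beta .$$
Given $\nu$ as in (2), put
$$\tilde\nu_\beta=\frac{|v|^\beta}{M(\beta)}T_{1/v}\nu_\beta,\qquad \tilde\nu=\int_J\tilde\nu_\beta\,\Gamma(d\beta). \tag{11}$$
Since $M(\beta)\ge W(1)>0$, the measure $\tilde\nu$ is a Lévy measure. It belongs to $\mathcal M(G,J)$, and $\Upsilon\tilde\nu=\nu$. Iterating gives a backward orbit.

**Necessity.** This is a statement of Choquet–Deny type [9]. The idea of proving such statements by exchangeability is taken from Alzaid, Rao and Shanbhag [10].

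Let $(\nu_n)$ be a backward orbit with $\nu_0\ne0$. For $k=0,1$, define a measure $P_k$ on $E\times(\mathbb R^\times)^{\mathbb N}$ by
$$\int F(x,u_1,\dots,u_n)\,dP_k=\int F(u_1\cdots u_ny,\,u_1,\dots,u_n)\,\nu_{k+n}(dy)\,\tau^{\otimes n}(du).$$
These marginals are consistent. They become finite after multiplication by $w(x)$, so Kolmogorov's extension theorem applies. The marginals show two things:

- each $P_k$ is invariant under finite permutations of the $u_i$;
- $P_0$ is the image of $\tau\otimes P_1$ under $(v;y,u_1,u_2,\dots)\mapsto(vy,v,u_1,u_2,\dots)$.

Apply de Finetti's theorem to the $u$-marginals of the finite measures $\varphi(x)P_k$, where $0\le\varphi\le w$. It says that the empirical measures of $(u_i)$ converge a.e. to a probability measure $\pi$ on $\mathbb R^\times$, and that $u_1$ has conditional law $\pi$ given $\pi$. Deleting the first term of the sequence does not change $\pi$. Hence, for bounded Borel $\psi,H\ge0$,
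$$\int\varphi(x)\pi(\psi)H(\pi)\,dP_0=\int\varphi(x)\psi(u_1)H(\pi)\,dP_0=\int\tau(dv)\,\psi(v)\int\varphi(vx)H(\pi)\,dP_1. \tag{12}$$

Let $Q$ be the distribution of $\pi$ under the finite measure $w(x)(P_0+P_1)$. Disintegrate the distribution of $(\pi,x)$ under $P_k$ as $Q(d\pi)\nu_k^\pi(dx)$, with $\nu_k^\pi(w)\le1$. In particular, $\nu_0=\int\nu_0^\pi\,Q(d\pi)$. Applying (12) to a countable determining family of pairs $(\varphi,\psi)$ gives, for $Q$-a.e. $\pi$,
$$\pi(dv)\,\nu_0^\pi(dx)=\tau(dv)\,(T_v\nu_1^\pi)(dx). \tag{13}$$

Discard those $\pi$ with $\nu_0^\pi=0$, and fix a remaining $\pi$ that satisfies (13). Then $\nu_1^\pi\ne0$, and
$$D(v)=(T_v\nu_1^\pi)(w)/\nu_0^\pi(w)$$
is positive and continuous. Integrating $w(x)$ in (13) gives $\pi(dv)=D(v)\tau(dv)$. Testing (13) against $\varphi\in C_c(E)$, and using continuity in $v$, we obtain
$$T_v\nu_1^\pi=D(v)\nu_0^\pi\qquad\text{for all }v\in\operatorname{supp}\tau.$$
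Thus $T_{u/v}\nu_0^\pi=(D(u)/D(v))\,\nu_0^\pi$ for $u,v\in\operatorname{supp}\tau$.

Put $\chi(g)=(T_g\nu_0^\pi)(w)/\nu_0^\pi(w)$. The set $\{g:T_g\nu_0^\pi=\chi(g)\nu_0^\pi\}$ is a closed subgroup, so it contains $G$. On $G$, the function $\chi$ is a continuous homomorphism into $(0,\infty)$. Hence $\chi(g)=|g|^\beta$ on $G$ for some real $\beta$.

If $G\subset\{\pm1\}$, choose $\beta=1$. Otherwise $\beta=\beta(\pi)$ is unique and measurable. By dominated convergence, $\chi(g)\to0$ as $g\to0$, and $\chi(g)=o(g^2)$ as $|g|\to\infty$. So $0<\beta<2$.

In either case $D(u)$ is a positive multiple of $|u|^\beta$ on $\operatorname{supp}\tau$. Since $\int D\,d\tau=1$, it follows that $\beta\in J$. Conditioning on $\beta(\pi)$ in $\nu_0=\int\nu_0^\pi\,Q(d\pi)$ gives (2). ∎

## 4. Compactness: proof of Theorem 2(2)

The map $\Upsilon$ need not be injective. Preimages of all orders therefore need not form a backward orbit, and a compactness argument is required.

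Let $f$ be tame, and put $\ell(y)=e^{-\alpha y}W(e^y)$ for $y\in\mathbb R$. Iterating the two doubling conditions, and using that $\ell$ is continuous and positive, we find constants $C,N$ such that, with $\eta=(\omega-\alpha)/2$,
$$\ell(y)\le C(1+|y-t|)^N\ell(t)\qquad(y,t\ge0), \tag{14}$$
$$\ell(y-t)\le Ce^{-\eta t}\ell(y)\qquad(y\le2,\ t\ge0). \tag{15}$$
Together these imply
$$\ell(y-t)\le C(1+t)^N\ell(y)\qquad(y\in\mathbb R,\ t\ge0). \tag{16}$$
Here and below, $C$ may change from line to line. Put $W_k(r)=\int w(ru_1\cdots u_k)\,\tau^{\otimes k}(du)$, so that $W_1=W$.

**Lemma 7.** *Let $f$ be tame, $\nu$ a Lévy measure, and $k\ge1$. The measures $W_k(|x|)\lambda(dx)$, where $\lambda$ ranges over the solutions of $\Upsilon^k\lambda=\nu$, have total mass $\nu(w)$ and form a tight family on $E$.*

*Proof.* The statement about the mass is immediate. We may assume that a solution exists.

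*Step 1: $k=1$, tightness at infinity.* Let $\bar\lambda$ be the image of $|x|^\alpha\lambda(dx)$ under $x\mapsto\log|x|$. We must show that $\int_{y\ge R}\ell\,d\bar\lambda\to0$ as $R\to\infty$, uniformly in $\lambda$. The function
$$V(t)=e^{\alpha t}\int w(e^{-t}x)\,\nu(dx)=\int\ell(y-t)\,\bar\lambda(dy)$$
is finite and does not depend on $\lambda$. Put
$$S_T=\int_1^T\ell(t)\,dt,\qquad K_T(y)=\int_1^T\ell(t)\ell(y-t)\,dt,$$
so that $\int_1^T\ell V\,dt=\int K_T\,d\bar\lambda$. By (14) and (15), $K_\infty(y)<\infty$ for each $y$. We claim that
$$K_T(y)\le CS_T\,\ell(y)\qquad(T\ge2,\ y\in\mathbb R). \tag{17}$$

Note that $S_T\ge S_2>0$. For $y\le2$, the claim follows from (14) and (15). For $y>2$, split the integral into three parts.

- On $t\le y/2$, doubling gives $\ell(y-t)\le C\ell(y)$. This part is at most $CS_T\ell(y)$.
- The part $y/2<t\le y$ occurs only if $T\ge y/2$. There $\ell(t)\le C\ell(y)$, so this part is at most $C\ell(y)\int_0^{y/2}\ell\le CS_T\ell(y)$.
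- On $t>y$, the integrand is at most $C\ell(y)(1+t-y)^Ne^{-\eta(t-y)}$. This part is at most $C\ell(y)$.

This proves (17). There are now two cases.

Suppose $S_\infty=\infty$. Dominated convergence for one fixed solution $\lambda$ gives $S_T^{-1}\int_1^T\ell V\,dt\to0$. Hence $\liminf_{t\to\infty}V(t)=0$. For *every* solution and every $t\ge1$, doubling gives
$$\int_{y\ge2t}\ell(y)\,\bar\lambda(dy)\le C\int\ell(y-t)\,\bar\lambda(dy)=CV(t).$$
This is the required uniform bound.

Suppose $S_\infty<\infty$. Then $\int_1^\infty\ell V\,dt<\infty$ by (17). For every solution and every $R\ge1$,
$$\int_{y\ge R}\ell\,d\bar\lambda\le C\int_{y\ge R}\int_y^{y+1}\ell(t)\ell(y-t)\,dt\,\bar\lambda(dy)\le C\int_R^\infty\ell V\,dt.$$
The right side tends to $0$.

*Step 2: $k=1$, tightness at the origin.* By (9) and (10), $\Upsilon^*\lambda'=\nu'$ and
$$\int_{|x|<1/R}W(|x|)\,\lambda(dx)=\int_{|x|>R}W^*(|x|)\,\lambda'(dx).$$
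Apply Step 1 to the tame integrand $f^*$.

*Step 3: general $k$.* Consider the finite measure $w(u_1\cdots u_ky)\,\lambda(dy)\,\tau^{\otimes k}(du)$, and put $x=u_1\cdots u_ky$. Then $x$ has the fixed distribution $w\nu$. Each $x/u_i$ has distribution $W(|\cdot|)\,\Upsilon^{k-1}\lambda$, which is uniformly tight on $E$ by the case $k=1$.

Hence each $|u_i|=|x|/|x/u_i|$ is uniformly tight on $(0,\infty)$. It follows that $y=x/(u_1\cdots u_k)$ is uniformly tight on $E$. The distribution of $y$ is $W_k(|y|)\lambda(dy)$. ∎

**Lemma 8.** *Let $f$ be tame, and let the Lévy measure $\nu$ satisfy $\nu=\Upsilon^n\lambda_n$ for every $n$. Then $\nu$ has a backward orbit $(\nu_k)$ such that, along a subsequence, $W(|\cdot|)\,\Upsilon^{n-1}\lambda_n\to W(|\cdot|)\,\nu_1$ weakly on $E$.*

*Proof.* The case $\nu=0$ is trivial. If $\nu\ne0$, every $W_k$ is finite, positive and continuous. By Lemma 7, Prokhorov's theorem and a diagonal argument, there are measures $\nu_k$ and a subsequence along which
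$$W_k(|\cdot|)\,\Upsilon^{n-k}\lambda_n\to W_k(|\cdot|)\,\nu_k\quad\text{weakly, for every }k\ge1.$$

Put $\nu_0=\nu$. For $\varphi\in C_c(E)$, the function $x\mapsto\int\varphi(ux)\tau(du)$ is continuous and bounded by a multiple of $W(|x|)$. Also $W_{k+1}\ge W(1)^kW$. We may therefore pass to the limit in $\Upsilon(\Upsilon^{n-k-1}\lambda_n)=\Upsilon^{n-k}\lambda_n$, tested against $\varphi$. This gives $\Upsilon\nu_{k+1}=\nu_k$ for all $k\ge0$. ∎

Theorem 2(2) follows from Lemma 8 and Theorem 2(1).

## 5. Proofs of Theorem 3 and Corollary 4

The inclusion $\mathfrak R_\infty\subset\mathfrak L_f$ follows from (F1) and Theorem 2(2). To prove that a class is contained in $\mathfrak R_\infty$, it suffices to show that each of its members has a $\Phi_f$-preimage in the same class.

Given $\mu\in\mathfrak L_f$, take
$$A_\rho=A_\mu\Big/\!\int f^2,\qquad \nu_\rho=\tilde\nu\ \text{ from (11)}. \tag{18}$$
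Then $\rho\in\mathfrak L_f\cap\mathfrak D^e$ for every choice of $\gamma_\rho$. So only the location parameters remain to be matched.

If $\mu$ is symmetric, symmetrize each $\tilde\nu_\beta$ and take $\gamma_\rho=0$. Then $c_\rho\equiv0$ and $\Phi_f\rho=\mu$. This proves the assertion about symmetric laws.

For the remaining assertions, note that $(\alpha,\omega)\subset J$, because
$$\int_0^\infty W(r)r^{-\beta-1}dr=\Big(\frac1\beta+\frac1{2-\beta}\Big)M(\beta).$$

**Case $\alpha<1<\omega$.** Here $M(1)<\infty$, so $I$ exists. We first show that
$$\int|\theta(u,x)|\,\tau(du)\le CW(|x|)\qquad(x\in E). \tag{19}$$
We have $w_1(s)\le\int_1^\infty w(ts)t^{-2}dt$. For $r=|x|\ge1$, inequalities (4) and (14) therefore bound the left side of (19) by
$$M(1)+\int_1^\infty W(tr)\,t^{-2}dt\le M(1)+CW(r)\int_1^\infty t^{\alpha-2}(1+\log t)^Ndt\le CW(r).$$
For $r<1$, identity (7) shows that the left side of (19) equals $r^2\int|\theta(v,\iota x)|\tau^*(dv)$. By the bound just proved, applied to $f^*$, this is at most $Cr^2W^*(1/r)=CW(r)$.

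Put $\Theta(x)=\int\theta(u,x)\tau(du)$. This function is continuous by (4). By (19) and (F2), we have $\mathfrak D=\mathfrak D^e$ and
$$\gamma_{\Phi_f\rho}=I\gamma_\rho+\nu_\rho(\Theta). \tag{20}$$
If $I\ne0$, we can solve (20) for $\gamma_\rho$ in (18), so $\mathfrak R_\infty=\mathfrak L_f$.

Now let $I=0$. Then $f$ takes both signs, so there is a negative $g\in G$. By (20), $\Phi_f\rho$ does not depend on $\gamma_\rho$.

Let $\rho_\beta\in ID_0$ have a Lévy measure $\lambda_\beta$ that is homogeneous of index $\beta\in J$ as in (2). Put $\mu_\beta=\Phi_f\rho_\beta$. The law $T_g\rho_\beta$ and the convolution power $\rho_\beta^{|g|^\beta}$ have the same Lévy measure. Since $\Phi_f$ commutes with dilations and convolution powers, it follows that $T_g\mu_\beta=\mu_\beta^{|g|^\beta}$. Comparing location parameters gives
$$\lambda_\beta(\Theta)=\frac1{|g|^\beta-g}\int\theta(g,x)\,(\Upsilon\lambda_\beta)(dx). \tag{21}$$

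Suppose $\mu=\Phi_f^n\rho_n$ for every $n$. Then $\gamma_\mu=(\Upsilon^{n-1}\nu_{\rho_n})(\Theta)$ for every $n$. The function $\Theta(x)/W(|x|)$ is bounded and continuous. So Lemma 8 gives $\gamma_\mu=\nu_1(\Theta)$, where $\Upsilon\nu_1=\nu_\mu$ and $\nu_1$ has a backward orbit. By Theorem 2(1), $\nu_1=\int_J\lambda_\beta\,\Gamma(d\beta)$ with homogeneous $\lambda_\beta$. Integrating (21) gives (3), with $\nu_\beta=\Upsilon\lambda_\beta$.

Conversely, let $\mu\in\mathfrak L_f$ satisfy (3) for some representation. Define $\rho$ by (18) from that representation. Define $\gamma_\rho$ by (3) with $\tilde\nu_\beta$ in place of $\nu_\beta$; the integral converges by (4). Then $\rho$ belongs to the same class, and $\Phi_f\rho=\mu$ by (20) and (21).

**Case $\alpha>1$.** Fix $\alpha_1\in(1,\alpha)$. By (16),
$$W(tr)\le Ct^{\alpha_1}W(r)\qquad(r>0,\ 0<t\le1).$$
Taking $t=1/r$ gives $r\le CW(r)$ for $r\ge1$. Also, $s\wedge s^2\le\int_0^1w(ts)t^{-2}dt$ for $s\ge0$, and hence
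$$\int(|ux|\wedge|ux|^2)\,\tau(du)\le CW(|x|). \tag{22}$$
So every law in $\mathfrak D^e$ or in $\mathfrak R^e$ has a mean.

Put $e(x)=x|x|^2/(1+|x|^2)$. The mean of $\rho$ is $m_\rho=\gamma_\rho+\nu_\rho(e)$, and $\theta(u,x)=ue(x)-e(ux)$. Thus, for $\rho\in\mathfrak D^e$,
$$c_\rho(u)=um_\rho-\int e(ux)\,\nu_\rho(dx).$$
By (22), the last term is $\tau$-integrable. By (F2), such a $\rho$ belongs to $\mathfrak D$ exactly when $m_\rho\int_p^qf$ converges. The limit is then the mean of $\Phi_f\rho$.

If $I$ exists and is nonzero, choose $m_\rho=m_\mu/I$ in (18). Otherwise every law in the range has mean $0$, and for such a law we choose $m_\rho=0$. This proves both assertions in this case.

**Case $\omega<1$.** Here $\int f^2=\infty$, since otherwise $W(r)\asymp r^2$ at zero. So $\mathfrak R_\infty(\Phi_f)\subset ID_0$, and Theorem 1 gives
$$\mathfrak R_\infty(\Phi_f)=(\mathfrak R_\infty(\Phi_{f^*})_0)'.$$
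By (10), the preceding case applies to $f^*$, with the same alternative concerning $I$. By (8), inversion maps $\mathcal M(G,2-J)$ onto $\mathcal M(G,J)$. It also turns mean $0$ into drift $0$. This completes the proof of Theorem 3. ∎

**Proof of Corollary 4.** The domain contains the Gaussian laws, so $\int f^2<\infty$. If $\tau$ were infinite, then $W(r)\to\infty$ as $r\to\infty$. Some finite measure $\lambda$ would then have $(\Upsilon\lambda)(w)=\infty$, contradicting $\mathfrak D=ID$. Hence $\int(1+u^2)\,d\tau<\infty$ and $W\asymp w$. So $f$ is tame with indices $(0,2)$, and $J=(0,2)$.

There are three possibilities for $G$.

- If $G=(0,\infty)$, then $f$ has one sign, so $I\ne0$ and $\mathfrak R_\infty=L_\infty$.
- If $G$ is a proper subgroup of $(0,\infty)$, then again $I\ne0$. Now $\mathcal M(G,J)$ contains nonzero atomic measures, so $\mathfrak R_\infty\ne L_\infty$.
- If $G$ contains a negative number, no nonzero member of $\mathcal M(G,J)$ is carried by a half-line. So $\mathfrak R_\infty$ omits some stable laws. ∎

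The closed subgroups of $\mathbb R^\times$ are
$$\{1\},\quad\{\pm1\},\quad\kappa^{\mathbb Z},\quad\pm\kappa^{\mathbb Z},\quad(-\kappa)^{\mathbb Z},\quad(0,\infty),\quad\mathbb R^\times\qquad(\kappa>1).$$
They arise from step functions on $(0,1)$ with the respective value sets
$$\{1\},\quad\{1,-1\},\quad\{1,\kappa\},\quad\{1,-1,\kappa\},\quad\{1,-\kappa\},\quad\{1,2,3\},\quad\{1,2,-3\}.$$
When both signs occur, the step lengths can be chosen to make $\int f$ zero or nonzero. So every possibility in Corollary 4 occurs.

## 6. A dense limit class: proof of Theorem 5

We use very sparse scales, as in Doeblin's construction of universal laws. Let $\varepsilon_j=e^{-j!}$. Let $\tau_0$ be Lebesgue measure on $(0,1)$. For $j\ge1$, let $\tau_j$ be the uniform measure of mass $j!$ on $[\varepsilon_j,(1+1/j)\varepsilon_j]$. Put $\tau=\sum_{j\ge0}\tau_j$.

This measure has a positive density on $(0,1)$, and $M(\beta)<\infty$ for all $\beta>0$. Let $f$ be the inverse of $t\mapsto\tau((t,1))$. Then Condition (C) holds, $G=(0,\infty)$, $J=(0,2)$, and $\mathfrak L_f=L_\infty$. Since $\tau((t,1))\le1+2\log(2/t)$, we have $f(s)\le4e^{-s/2}$.

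Let $\mathcal X$ be the cone of absolutely continuous positive measures on $E$ that integrate $w_1$. Give it the metric induced by $\|\nu\|=|\nu|(w_1)$. Let $\mathcal C_n$ be the set of members of $\mathcal X$ of the form $\Upsilon^n\lambda$. It is closed under countable sums of finite norm, because the preimages can be added.

**Step 1: each $\mathcal C_n$ is dense in $\mathcal X$.** It suffices to approximate $\nu\in\mathcal X$ with compact support in $E$. Put $\lambda_k=(k!)^{-n}T_{\varepsilon_k^{-n}}\nu$. Then
$$\Upsilon^n\lambda_k=(k!)^{-n}\sum_{j_1,\dots,j_n\ge0}\int T_{u_1\cdots u_n/\varepsilon_k^n}\,\nu\ \tau_{j_1}(du_1)\cdots\tau_{j_n}(du_n).$$
We use $\|T_v\nu\|\le\min\{\nu(E),\,v\int|x|\,d\nu\}$ and let $k\to\infty$, with $n$ fixed.

- The term $j_1=\dots=j_n=k$ is an average of measures $T_v\nu$ with $1\le v\le(1+1/k)^n$. It tends to $\nu$, by continuity of dilations in $L^1$.
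- The other terms with all $j_i\le k$ have total norm at most
$$\nu(E)\Big[\Big(\sum_{j=0}^k\frac{j!}{k!}\Big)^n-1\Big]\longrightarrow0 .$$
- The terms with some $j_i>k$ have total norm at most
$$nM(1)^{n-1}\Big(\int|x|\,d\nu\Big)\,e^{n\,k!}\sum_{j>k}2\,j!\,e^{-j!}\longrightarrow0,$$
because the last sum is $O(e^{-(k+1)!/2})$.

**Step 2: approximation from above.** Given $\xi\in\mathcal X$ and $\delta>0$, we find $\zeta\in\mathcal C_n$ with $\zeta\ge\xi$ and $\|\zeta-\xi\|\le\delta$.

Put $\xi_1=\xi$. Recursively choose $\zeta_i\in\mathcal C_n$ with $\|\zeta_i-\xi_i\|\le\delta2^{-i}$, and put $\xi_{i+1}=(\xi_i-\zeta_i)^+$. Then $\|\xi_i\|\to0$ and $\zeta_i=\xi_i-\xi_{i+1}+(\zeta_i-\xi_i)^+$. Therefore
$$\zeta=\sum_i\zeta_i=\xi+\sum_i(\zeta_i-\xi_i)^+$$
has the required properties.

**Step 3: $\bigcap_n\mathcal C_n$ is dense in $\mathcal X$.** Fix $\nu^{(0)}\in\mathcal X$ and $\delta>0$. Let $(n_j)_{j\ge1}$ list every positive integer infinitely often. We construct an increasing sequence $\nu^{(j)}$.

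At stage $j$, put $\vartheta_j=\nu^{(i)}$, where $i<j$ is the last stage with $n_i=n_j$. Put $\vartheta_j=0$ if there is no such stage. By Step 2, choose $\zeta^{(j)}\in\mathcal C_{n_j}$ that dominates $\nu^{(j-1)}-\vartheta_j$, with excess of norm at most $\delta2^{-j}$. Set $\nu^{(j)}=\vartheta_j+\zeta^{(j)}$.

The increasing limit $\nu^{(\infty)}$ satisfies $\|\nu^{(\infty)}-\nu^{(0)}\|\le\delta$. For every $n$, telescoping gives
$$\nu^{(\infty)}=\sum_{j:\,n_j=n}\zeta^{(j)}\in\mathcal C_n .$$

**Step 4: passage to laws.** Suppose $\Upsilon^n\lambda\in\mathcal X$. Since $w_1(ux)\ge w_1(u)w_1(x)$, every $\Upsilon^i\lambda$ with $i\le n$ integrates $w_1$. By (4) and (F3), every $\rho$ with $\nu_\rho=\Upsilon^i\lambda$, $i<n$, belongs to $\mathfrak D^0$ and satisfies (20), with $I=M(1)>0$.

Since also $0<M(2)<\infty$, we can solve successively for the Gaussian parts and the location parameters. So every law whose Lévy measure lies in $\bigcap_n\mathcal C_n$ belongs to $\mathfrak R_\infty(\Phi_f)$.

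With $A$ and $\gamma$ fixed, convergence of Lévy measures in $\mathcal X$ implies weak convergence of the laws. By Step 3, the closure of $\mathfrak R_\infty(\Phi_f)$ therefore contains every compound Poisson law with absolutely continuous jumps. These laws are dense in $ID$. ∎

The class $L_\infty$ is a closed proper subclass of $ID$. So Theorems 2(2) and 3 fail for this $f$. By Theorem 2(1), some Lévy measures have preimages of every order under this $\Upsilon$ but no backward orbit.

## References

1. K. Sato, *Inversions of infinitely divisible distributions and conjugates of stochastic integral mappings*, J. Theoret. Probab. 26 (2013); arXiv:1204.1861.
2. K. Sato, *Transformations of infinitely divisible distributions via improper stochastic integrals*, ALEA 3 (2007), 67–110.
3. K. Sato and Y. Ueda, *Weak drifts of infinitely divisible distributions and their applications*, J. Theoret. Probab. 26 (2013); arXiv:1204.1866.
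4. K. Sato, *Description of limits of ranges of iterations of stochastic integral mappings of infinitely divisible distributions*, ALEA 8 (2011); arXiv:1012.0093.
5. M. Maejima and K. Sato, *The limits of nested subclasses of several classes of infinitely divisible distributions are identical with the closure of the class of stable distributions*, Probab. Theory Related Fields 145 (2009), 119–142.
6. M. Maejima and Y. Ueda, *Compositions of mappings of infinitely divisible distributions with applications to finding the limits of some nested subclasses*, Electron. Commun. Probab. 15 (2010), 227–239.
7. G. Zhao, *Stochastic operator algebras: intrinsic cumulant geometry*, arXiv:2606.29292 (2026).
8. K. Sato, *Fractional integrals and extensions of selfdecomposability*, in Lévy Matters I, Lecture Notes in Math. 2001, Springer, 2010, 1–91.
9. J. Deny, *Sur l'équation de convolution $\mu=\mu*\sigma$*, Séminaire Brelot–Choquet–Deny, Théorie du potentiel 4 (1959–60).
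10. A. A. Alzaid, C. R. Rao and D. N. Shanbhag, *Solution of the integrated Cauchy functional equation on a half line using exchangeability*, Sankhyā Ser. A 49 (1987), 189–194.
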